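\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sine}{\mathrm{Sine}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}
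\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Universal Eigenvalue Statistics from a Single Mixing Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We fill a matrix row by row with the values of a function along one orbit of a measure-preserving map, and prove that its singular values have GOE or GUE statistics in the bulk. If the transfer operator has a spectral gap, this holds at every bulk energy. If the mixing rate is only logarithmic, it holds at all but a vanishing fraction of energies. No iterates need be skipped between rows, and the spectral density may have zeros.
\end{abstract}
\maketitle

\section{Introduction}

The local eigenvalue statistics of a large matrix are expected to depend on little more than its symmetry class. This is a theorem for independent entries \cite{EY} and for entries with decaying correlations \cite{Che,EKS}. Adhikari and Lemm \cite{AL} proposed a test with far less independence: the entries are the values of a function along one orbit of a dynamical system, and only the starting point is random. Their main theorem is bulk universality for the doubling map and a $C^4$ function whose spectral density is bounded below, with $N$ iterates skipped between consecutive rows. Their method resamples binary digits, which makes the rows independent. They asked for an extension to other systems with quantitative mixing, such as subshifts of finite type with Gibbs measures.

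We give such an extension for non-invertible systems. In short:

\medskip
\emph{One orbit of a mixing map produces Wigner--Dyson statistics, even if the mixing is only logarithmic.}
\medskip

For systems with a spectral gap, including Gibbs measures on one-sided subshifts, we prove convergence of all correlation functions at every bulk energy. We need neither skipped iterates nor a lower bound on the spectral density. At most energies, a logarithmic mixing rate and slightly more than two moments suffice. This covers systems with long memory, such as intermittent maps. We also give a criterion for the GUE class in terms of second moments.

The closest other work that we know of is the following. Global laws are known for independent stationary rows with long memory \cite{MePe}, and for one linear process cut into rows \cite{PS}. For independent rows with concentrated quadratic forms there are optimal local laws \cite{FMPW,MM} and edge universality \cite{CL}. These local results use the independence of a row from all other rows. In our model a row can be a function of the others, and we only ever condition on one side of it.

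We identify the limit through the theorem of Bourgade and Huang \cite{BH} that loop equations characterize the sine process. That eigenvector equidistribution leads to these equations is an idea from \cite{BH,GHW}, and that it follows from two-resolvent bounds is an idea from \cite{CES}. Adding rows one at a time goes back to \cite{MP}. Our local law is a discrete form of the method of characteristics \cite{HL,SW}.

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{s:model} defines the model and states the results.
\item Section \ref{s:white} reduces them to three theorems on a whitened ensemble.
\item Section \ref{s:conc} turns mixing into concentration estimates.
\item Sections \ref{s:law} and \ref{s:vec} prove a local law and eigenvector equidistribution.
\item Section \ref{s:gauss} replaces the last rows by Gaussian ones.
\item Section \ref{s:loop} derives the loop equations.
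\end{itemize}

\section{Model and main results}\label{s:model}

\subsection{Dynamically defined matrices}
Let $T$ preserve a probability space $(\Omega,\cB,\mu)$. Put $\cB_n=T^{-n}\cB$, and let $\cL$ be the transfer operator, so that $\E[\varphi|\cB_n]=(\cL^n\varphi)\circ T^n$. Fix a nonzero complex-valued $f\in L^2(\mu)$ with mean zero. Let $M/N\to\phi\in(0,\infty)$. Take any integers $n_i\ge0$, possibly depending on $N$, with $n_{i+1}-n_i\ge N$. For $\omega$ sampled from $\mu$, set
\[
X_{ij}=N^{-1/2}f(T^{n_i+j}\omega),\qquad 1\le i\le M,\quad 1\le j\le N .
\]
The choice $n_i=(i-1)N$ skips nothing, and $n_i=2(i-1)N$ is the layout of \cite{AL}. Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $X^*X$.

\subsection{Admissible evaluation functions}
Let $\mathbf f_n\in\R^{2n}$ list the real and imaginary parts of $f,\dots,f\circ T^{n-1}$. With $\|\cdot\|_\tr$ the trace norm, define
\[
\vartheta(n)=\|\cL^nf\|_2+\frac1n\,\E\big\|\E[\mathbf f_n\mathbf f_n^T|\cB_n]-\E\,\mathbf f_n\mathbf f_n^T\big\|_\tr .
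\]
If $T$ is exact, meaning that $\bigcap_n\cB_n$ is trivial, then $\vartheta(n)\to0$ for every $f$ (Appendix \ref{a:ex}).

\begin{defn}
We consider two conditions.
\begin{itemize}
\item[(S)] \emph{Spectral gap.} The function $f$ lies in a Banach algebra $\cV$, continuously embedded in $L^\infty$, which contains the constants and is closed under conjugation. For some $\gamma\in(0,1)$ and all $\varphi\in\cV$,
\[
\|\cL^n\varphi-\E\varphi\|_\cV\le C\gamma^n\|\varphi\|_\cV .
\]
\item[(L)] \emph{Logarithmic mixing.} For some $a>2$,
\[
\vartheta(n)=O((\log n)^{-a}),\qquad \E|f|^2\log^{2a}(2+|f|)<\infty .
\]
\end{itemize}
\end{defn}

\begin{ex}\label{ex}
Condition (S) holds for H\"older or BV functions under the doubling map. It holds for H\"older functions on a one-sided mixing subshift of finite type with the Gibbs measure of a H\"older potential \cite{Bowen}. Condition (L) holds under the doubling map for bounded functions with $L^2$ modulus of continuity $O((\log\log\frac1t)^{-a})$, $a>2$. It holds for BV functions under Pomeau--Manneville maps, throughout the parameter range with an absolutely continuous invariant probability. See Appendix \ref{a:ex}.
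\end{ex}

Write $\int$ for $\int_{-\pi}^\pi\frac{d\theta}{2\pi}$. Under either condition there are $g,h\in L^1$, with $g>0$ a.e.\ and $h$ even, such that
\[
\E[(f\circ T^n)\bar f]=\int e^{\ii n\theta}g,\qquad \E[(f\circ T^n)f]=\int e^{\ii n\theta}h\qquad(n\ge0);
\]
see Appendix \ref{a:lim}. We assume throughout that one of the following holds:
\begin{equation}\label{beta}
\text{$f$ is real }(\beta=1),\qquad\text{or}\qquad\text{$|h|\ne g$ on a set of positive measure }(\beta=2).
\end{equation}

For $\Im z>0$, the equation $z=-\phi/\mathsf m+\int g/(1+g\mathsf m)$ has a unique solution with $\Im\mathsf m>0$. By \cite{SC}, it extends continuously to $(0,\infty)$, and $\rho=\pi^{-1}\Im\mathsf m$ is the density of the deformed Marchenko--Pastur law there, with total mass $\min(1,\phi)$. The \emph{bulk} is the set $\{E>0:\rho(E)>0\}$.

\subsection{Main results --- Universality}
For $E$ in the bulk, let
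\[
\chi_{N,E}=\sum_j\delta_{N\rho(E)(\lambda_j-E)} .
\]
Let $\Sine_\beta$ be the bulk limit of the GOE ($\beta=1$) or GUE ($\beta=2$), with unit intensity and correlation functions $R_k^\beta$. Configurations carry the vague topology.

\begin{thm}[Universality at every energy]\label{t:S}
Assume \textup{(S)}. For every $E$ in the bulk, $\chi_{N,E}$ converges in law to $\Sine_\beta$. Moreover, for every $k\ge1$ and $O\in C_c(\R^k)$,
\[
\E\sum_{j_1,\dots,j_k\ \mathrm{distinct}}O\big(N\rho(E)(\lambda_{j_1}-E),\dots,N\rho(E)(\lambda_{j_k}-E)\big)\longrightarrow\int_{\R^k}O\,R_k^\beta .
\]
\end{thm}

\begin{thm}[Universality under logarithmic mixing]\label{t:L}
Assume \textup{(L)}. For every bounded continuous function $F$ on configurations,
\[
\int_{\{\rho>0\}}\big|\E F(\chi_{N,E})-\E F(\Sine_\beta)\big|\,\rho(E)\,dE\longrightarrow0 .
\]
\end{thm}

\begin{rmk}
\begin{enumerate}
\item The nonzero eigenvalues of the Hermitization used in \cite{AL} are $\pm\sqrt{\lambda_j}$. Both theorems transfer to it at nonzero energies.
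\item The theorem of \cite{AL} asserts GUE statistics and admits $f(x)=\cos2\pi x$. Theorem \ref{t:S} shows that real functions give GOE statistics instead.
\item Coboundaries are allowed. For example, $e^{2\pi\ii x}-e^{4\pi\ii x}$ under the doubling map has $g(0)=0$ and gives GUE statistics.
\item We do not obtain the polynomial rate of convergence stated in \cite{AL}. Nor do we treat the degenerate case $|h|=g$ a.e., except when $f$ is a constant multiple of a real function.
\end{enumerate}
\end{rmk}

\begin{rmk}[Open problem]
We do not know whether Theorem \ref{t:L} holds for all exact $T$ and all $f\in L^2$, with no rate. The rates in (L) are used only to sum errors over the $\log N$ dyadic scales in Section \ref{s:law}.
\end{rmk}

\subsection{Proof strategy}
\begin{itemize}
\item We reveal the rows in reverse order and move the spectral parameter along a characteristic. With $k$ rows left, concentration is needed only at a resolution of $k$ eigenvalues. This gives a local law on windows holding a large, fixed number of eigenvalues.
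\item The same flow gives equidistribution for most eigenvectors in such a window. We pass to all eigenvectors by a supermartingale under (S), and by averaging the energy under (L).
\item A central limit theorem then lets us replace any fixed number of final rows by Gaussian rows.
\item Integration by parts in those rows gives the loop equations, with an error that vanishes as their number grows.
\end{itemize}

\section{Step I: Passing to a whitened ensemble}\label{s:white}

\subsection{Whitening}
In case (S), $E$ is a fixed bulk energy and $J=\{E\}$. In case (L), $E$ is \emph{random} and independent of $\omega$. Its density may depend on $N$, but is uniformly bounded and supported in a fixed compact subset $J$ of the bulk. Constants $C$ may depend on these data.

Put $t_i=n_{M+1-i}+N+1$ and $x_i=(f\circ T^{t_i-a})_{a=1}^N$. Let $\cF_{i-1}=\sigma(E)\vee\cB_{t_i}$ and $\cF_M=\sigma(E)\vee\cB$. Then $(x_i)$ is adapted to the increasing filtration $(\cF_i)$. Let $S_i=\sum_{j\le i}x_jx_j^*$, so that $S_M$ has eigenvalues $N\lambda_j$. The Toeplitz matrix $\Sigma=\E x_ix_i^*$ is positive definite. Define
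\[
y_i=\Sigma^{-1/2}x_i,\qquad\Gamma=\E y_iy_i^T,\qquad H_i=\Sigma^{-1/2}(S_i-NE)\Sigma^{-1/2}=-NE\Sigma^{-1}+\sum_{j\le i}y_jy_j^*,
\]
and $G_i(w)=(H_i-w)^{-1}$, $s_i(w)=\Tr G_i(w)$. Note that $\|\Gamma\|\le1$. The eigenvalue spacing of $H_M$ near $0$ is of order one.

In the \emph{$K$-hybrid model}, the last $K$ vectors $y_i$ are replaced by independent standard Gaussian vectors, real if $\beta=1$ and complex if $\beta=2$. The filtration is changed accordingly.

The following lemma is proved in Appendix \ref{a:lim}.

\begin{lm}\label{l:det}
For large $N$ there is $c=c_N(E)$ such that, with $m=1/c-1$ and $w_k=-kc$, we have $s_0(w_M)=m$. It converges uniformly on $J$ to a continuous function with negative imaginary part. Write $G=G_0(w_M)$ and $\alpha(A)=\Tr(A\Im G)/\Im m$. Uniformly on $J$:
\begin{enumerate}
\item $\alpha((\Sigma+\delta)^{-1})-\pi\rho(E)/\Im m\to0$ as $N\to\infty$ and then $\delta\to0$.
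\item $c^2M\Tr G^2$ stays away from $1$. If $\beta=2$, so do $c^2M\Tr G\Gamma G^T\Gamma^*$ and $|c|^2M\Tr G\Gamma\bar G\Gamma^*$.
\end{enumerate}
\end{lm}

We use the following facts freely. For real $\lambda$ we have $|\lambda-w_k|\asymp|\lambda-\ii k|$. A resolvent $G$ at $w_k$ is normal, with $\|G\|\le C/k$ and $GG^*=\Im G/\Im w_k$. Adding $yy^*$ changes it by
\begin{equation}\label{rank}
-\frac{Gyy^*G}{1+y^*Gy},\qquad\text{which has trace norm at most }1/\Im w_k .
\end{equation}

\subsection{Results for the whitened ensemble}
We write $Z=o_L(1)$ if $\lim_{L\to\infty}\limsup_{N\to\infty}\E\min(1,|Z|)=0$. The integers $t,K,L$ are fixed as $N\to\infty$, except in part (3) below. Put
\[
M'=M-t+L,\qquad \mathsf G_k=G_{M'-k}(w_k),\qquad e_k=|\Tr\mathsf G_k-m|\qquad(L\le k\le M').
\]
In particular, $\mathsf G_L=G_{M-t}(w_L)$.

\begin{thm}[Local law]\label{t:law}
\begin{enumerate}
\item In the original and all hybrid models, uniformly in $t$ and $K$,
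\[
\max_ke_k+\sum_ke_k/k+L|\Tr\mathsf G_L^2|=o_L(1).
\]
\item In the original model let $P=\Im\mathsf G_L$. Uniformly in $t$ and in deterministic contractions $A=A^*$ and $B$,
\[
L\Tr\big[(P(A-\alpha(A)))^2\big]=o_L(1),\qquad\text{and, if $\beta=2$,}\quad L\Tr PB\bar PB^*=o_L(1).
\]
\item In case \textup{(S)}, $\P(|s_{M-L}(w_L)-m|>1)\le C_pL^{-p}$ for all $p$ and all $L\le M$.
\end{enumerate}
\end{thm}

Let $V=V_{t,R}$ have as columns orthonormal eigenvectors of $H_{M-t}$, real if $\beta=1$, for the eigenvalues in $[-R,R]$. Their number is tight by part (1).

\begin{thm}[Equidistribution of eigenvectors]\label{t:que}
Fix $t$ and $R$. In the original model, for bounded deterministic sequences $A=A^*$ and $B$, we have $\|V^*AV-\alpha(A)\|\to0$ in probability. If $\beta=2$, also $\|V^*B\bar V\|\to0$ in probability.
\end{thm}

\begin{thm}[Universality after whitening]\label{t:white}
The eigenvalues of $\pi^{-1}(\Im m)H_M$ converge in law to $\Sine_\beta$.
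\end{thm}

\subsection{Proof of the main results assuming Theorems \ref{t:law}--\ref{t:white}}
Let $n_-$ count negative eigenvalues. Put $\alpha_*=\pi\rho(E)/\Im m$. For $x\in\R$ and $b=x/\rho(E)$, set
\[
\cN(x)=n_-(H_M-b\Sigma^{-1})-n_-(H_M),\qquad\cN_0(x)=n_-(H_M-b\alpha_*)-n_-(H_M).
\]
By Sylvester's law of inertia, $\cN$ is the signed counting function of $\chi_{N,E}$. Likewise $\cN_0$ is that of the process in Theorem \ref{t:white}. For convergence in law it suffices to show, for each $x$, that
\begin{equation}\label{same}
\P(\cN(x)\ne\cN_0(x))\to0 .
\end{equation}

Let $V=V_{0,R}$, and suppose that a matrix $A$ satisfies
\begin{equation}\label{hypA}
0\le A\le C_A(1+|H_M|/N),\qquad\|V^*AV-\alpha_*\|\le\eps .
\end{equation}
On the orthogonal complement of the range of $V$, the operator $A^{1/2}|H_M|^{-1/2}$ has squared norm at most $2C_A/R$, provided $N\ge R$. For large $R$, this block of $H_M-bA$ therefore has the same inertia as that of $H_M$. Its Schur complement is $V^*H_MV-b\alpha_*+O(\eps+C_A^2/R)$. Hence
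\begin{equation}\label{inertia}
n_-(H_M-bA)=n_-(H_M-b\alpha_*),
\end{equation}
unless $H_M$ has an eigenvalue within $O(\eps+C_A^2/R)$ of $b\alpha_*$. By Theorem \ref{t:white}, this exception is unlikely when $\eps$ is small and $R$ is large. By Theorem \ref{t:que} and Lemma \ref{l:det}, the matrix $A_\delta=(\Sigma+\delta)^{-1}$ satisfies \eqref{hypA} with probability tending to one, for any $\eps$, if $\delta$ is small.

\begin{proof}[Proof of Theorem \ref{t:S}]
By Lemma \ref{l:gap}(4) below, $\|\sum y_iy_i^*\|\le CN$ outside an event of probability $e^{-N}$. Since $NE\Sigma^{-1}=\sum y_iy_i^*-H_M$, we then have
\begin{equation}\label{form}
\Sigma^{-1}\le(CN-H_M)/(NE),\qquad\|\Sigma^{-1}V\|\le C .
\end{equation}
As $0\le\Sigma^{-1}-A_\delta\le\delta\Sigma^{-2}$, the matrix $A=\Sigma^{-1}$ also satisfies \eqref{hypA}. This proves \eqref{same}.

By \eqref{form}, $|\cN(x)|$ is at most the number of eigenvalues of $H_M$ in $[-C|x|,C|x|]$. By interlacing, the number in $[-L,L]$ is at most $CL\Im s_{M-L}(w_L)+L$. Theorem \ref{t:law}(3) and the trivial bound $|\cN(x)|\le N$ show that all moments of $\cN(x)$ are bounded. Hence the correlation functions converge.
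\end{proof}

\begin{proof}[Proof of Theorem \ref{t:L}]
Since $\Sigma^{-1}\ge A_\delta$, \eqref{inertia} gives $|\cN(x)|\ge|\cN_0(x)|$ with probability tending to one. For the reverse inequality, give $E$ the density $\rho\one_J/\rho(J)$, where $\rho(J)=\int_J\rho\,dE$. There are at most $\min(M,N)$ positive eigenvalues, and $\rho$ is continuous. Integrating over $E$ first,
\[
\E|\cN(x)|\le|x|\min(1,\phi)/\rho(J)+o(1).
\]
By Theorem \ref{t:white}, $\E\min(\Lambda,|\cN_0(x)|)\to|x|$ as $N\to\infty$ and then $\Lambda\to\infty$. The counts are integers, so
\[
\limsup_N\int_J\P(\cN(x)\ne\cN_0(x)\,|\,E)\,\rho(E)\,dE\le|x|\big(\min(1,\phi)-\rho(J)\big).
\]
Enlarging $J$ makes the right side arbitrarily small. Thus \eqref{same} holds for every permitted law of $E$, and $\chi_{N,E}\to\Sine_\beta$ for every such law.

Suppose the theorem failed for some real $F$. Along a subsequence, the difference of expectations would have one sign and modulus at least $\eps$ on a set of measure at least $\eps$, inside a fixed compact $J$. Taking $E$ uniform on that set gives a contradiction.
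\end{proof}

\section{Concentration estimates}\label{s:conc}

\subsection{Systems with a spectral gap}
\begin{lm}\label{l:gap}
Assume \textup{(S)}. There are $d\ge0$, a mean-zero $f_1\in\cV$ and a deterministic $W$ with $\|W\|\le C$ such that $y_i=W\xi$, where $\xi_a=f_1\circ T^{t_i-a}$ for $1-d\le a\le N$. Moreover:
\begin{enumerate}
\item Given $\cF_{i-1}$, the mean of $\xi_a$ is $O(\gamma^a)$. The second moments of $\xi,\bar\xi$ at $(a,b)$ are within $O(\gamma^{\max(a,b)})$ of the unconditional ones. Joint cumulants of order $p\ge2$ are $O_p(\gamma^{r/p})$, where $r$ is the diameter of the index set.
\item For $\cF_{i-1}$-measurable $B$, the conditional $L^p$ norms of $y_i^*By_i-\Tr B$ and $y_i^*B\bar y_i-\Tr B\Gamma^*$ are at most $C_p\|B\|_\HS$.
\item $\Theta_i:=\E[y_iy_i^*|\cF_{i-1}]-I$ equals $FD_iF^*$, with $F$ deterministic and $\|F\|_\HS+\|D_i\|\le C$. Also $\|\E[\Theta_{i+1}|\cF_{i-1}]\|\le C\gamma^N$.
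\item $\P(\|\sum_iy_iy_i^*\|>CN)\le e^{-N}$.
\end{enumerate}
\end{lm}

\begin{proof}
Correlations decay exponentially, so $g$ is analytic and has finitely many zeros, each of finite order. Suppose $g(\theta_0)=0$, and put $z=e^{\ii\theta_0}$. We use a twisted form of Gordin's decomposition \cite{Gordin}. The function $\psi=\sum_{n\ge1}z^n\cL^nf$ lies in $\cV$, and $u=f+\psi-\bar z\,\psi\circ T$ satisfies $\cL u=0$. Hence
\[
\|u\|_2^2=\lim_n\frac1n\Big\|\sum_{j<n}\bar z^jf\circ T^j\Big\|_2^2=g(\theta_0)=0 .
\]
So $f=\bar z\,\psi\circ T-\psi$, and $\psi$ has spectral density $g/|e^{\ii\theta}-z|^2$. Iterating gives $f=\sum_{j\le d}p_jf_1\circ T^j$, where the spectral density of $f_1$ is bounded below. Thus $x_i=\mathsf P\xi$ for a deterministic $\mathsf P$ with $\mathsf P\mathsf P^*\le C\Sigma$. Take $W=\Sigma^{-1/2}\mathsf P$.

For $0\le a_1\le\dots\le a_p$ and $\varphi_j\in\{f_1,\bar f_1\}$, the conditional mean of $\prod_j\varphi_j\circ T^{t_i-a_j}$ is
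\[
\cL^{a_1}\big(\varphi_1\cL^{a_2-a_1}(\varphi_2\cdots\cL^{a_p-a_{p-1}}\varphi_p)\big)\circ T^{t_i}.
\]
This is within $C_p\gamma^{a_1}$ of a constant, and within $C\gamma^{a_2}$ if $p=2$. It also shows that conditional moments factor across an index gap $r$, up to $O_p(\gamma^r)$. Using the largest gap bounds the cumulants. The coordinates with $a\le0$ are bounded and $\cF_{i-1}$-measurable. This proves (1). Part (3) follows with $F=W\operatorname{diag}(\gamma^{a/4})$.

For (2), write $\xi$ as its conditional mean, which has bounded norm, plus a centered part. Expand an even moment of a centered quadratic form in cumulants. Each term is a partition of the indices in which every block meets at least two factors of the matrix. Fix the index differences within the blocks; by (1) they have summable weights. Repeated Cauchy--Schwarz bounds the remaining sum by the product of the Hilbert--Schmidt norms. Linear forms are treated in the same way. The shift of the mean is $O(\|B\|_\HS)$ by (1).

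For (4), let $\Xi$ have the vectors $\xi$ as columns. For unit vectors $u,v$ we have $u^*\Xi v=\sum_tr_tf_1\circ T^t$ with $\sum|r_t|^2\le2$. Its reverse martingale differences along $(\cB_n)$ are bounded by $C\sum_{t\le n}\gamma^{n-t}|r_t|$, and the squares of these bounds sum to $O(1)$. Azuma's inequality and a net of size $C^N$ give $\|\Xi\|\le C\sqrt N$ with the stated probability.
\end{proof}

\subsection{Systems with logarithmic mixing}
We use a block martingale approximation, in the spirit of \cite{MePe}.

\begin{lm}\label{l:block}
Assume \textup{(L)}. Let $x=x_i$, $2\le n\le\sqrt N$, and $\Pi_n=\one(\Sigma\ge1/n)$. There is a vector $x'=(d_1,d_2,\dots,0)$ of martingale differences $d_l\in\C^n$, for a filtration starting at $\cF_{i-1}$, with $|d_l|\le2n$ and
\begin{gather*}
\E|x-\Pi_nx'|^2\le CN(\log n)^{-2a},\\
\E\|\Pi_n\mathsf C\Pi_n-\Sigma\|_\tr+\E\|\Pi_n\mathsf C'\Pi_n^T-\E xx^T\|_\tr\le CN(\log n)^{-a}.
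\end{gather*}
Here $\mathsf C$ and $\mathsf C'$ are block diagonal, and their blocks are the conditional means of $d_ld_l^*$ and $d_ld_l^T$. None of these objects depends on $E$.
\end{lm}

\begin{proof}
Put $\eps=(\log n)^{-a}$. Cut $x$ into blocks $b_l$ of length $n$, discarding the remainder. Let $d_l$ be $b_l\one(|b_l|\le n)$ minus its conditional mean, given the $\sigma$-algebra $\cB_t$ immediately preceding the block. By Jensen's inequality,
\[
\E|b_l|^2\one(|b_l|>n)\le2n\,\E(|b_l|^2/n-n/2)_+\le2n\,\E(|f|^2-n/2)_+\le Cn\eps^2 .
\]
The conditional mean of $b_l$ has mean square $\sum_{j\le n}\|\cL^jf\|_2^2\le Cn\eps^2$. So $\E|b_l-d_l|^2\le Cn\eps^2$. Also $\E|(1-\Pi_n)x|^2\le N/n$, and the first bound follows.

We have $\|uu^*-vv^*\|_\tr\le|u-v|(|u|+|v|)$. With the bound on $\vartheta(n)$, this gives $\E\|\mathsf C-\E\mathsf C\|_\tr\le CN\eps$. Since $\E\mathsf C=\E x'x'^*$, it also gives $\|\Pi_n(\E\mathsf C)\Pi_n-\Sigma\|_\tr\le CN\eps$. The same argument applies to $\mathsf C'$.
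\end{proof}

The randomness of $E$ enters as follows. Let
\[
\cG_i(z,w)=(S_i-z-w\Sigma)^{-1},\qquad\text{so that}\quad\cG_i(NE,w)=\Sigma^{-1/2}G_i(w)\Sigma^{-1/2}.
\]
Let $B\ge0$ depend on $\omega$ only. Then $z\mapsto\Tr B\cG_i(z,\ii k)$ is the Stieltjes transform of a positive measure of mass $\Tr B$. Its boundary values satisfy Kolmogorov's weak $(1,1)$ inequality, and $NE$ has density at most $C/N$. Hence, for every $p<1$,
\begin{equation}\label{avg}
\E\Tr B\Im\cG_i(NE,\ii k)\le\frac{C\,\E\Tr B}N,\qquad
\E\min\big(1,|\Tr B\cG_i(NE,\ii k)|\big)\le C_p\Big(\frac{\E\Tr B}N\Big)^p .
\end{equation}
The first bound also holds with $w_k$ in place of $\ii k$.

\subsection{Conclusion}
\begin{cor}\label{c:conc}
In the original or a hybrid model, let $2\le k\le2M$, $G=G_{i-1}(w_k)$ and $y=y_i$. Let $D$ be $\cF_{i-1}$-measurable with $\|D\|\le C$. Let $Z$ be one of
\[
y^*Gy-\Tr G,\qquad k(y^*GDG^*y-\Tr GDG^*),\qquad k(y^*GDG^T\bar y-\Tr GDG^T\Gamma^*),
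\]
the last only in the original model. Put $\eps=\min(1,|Z|)\one(\Im\Tr G\le C)$. Then $\E\eps\le C(\log k)^{-a'}$ for some $a'>2$. In case \textup{(S)}, $\|\eps\|_p\le C_pk^{-1/2}$.
\end{cor}

\begin{proof}
When $\Im\Tr G\le C$, the matrix $\tilde B$ of the quadratic form $Z$ has $\|\tilde B\|_\HS\le Ck^{-1/2}$. This settles Gaussian rows and case (S).

In case (L), take $n=\lceil k^{1/12}\rceil$. By Lemma \ref{l:block},
\[
xx^*-\Sigma=\Pi_n(x'x'^*-\mathsf C)\Pi_n+Y,\qquad\E\|Y\|_\tr\le CN(\log k)^{-a},
\]
with $Y$ Hermitian and not depending on $E$. There is an analogous decomposition of $xx^T$.

For $\cF_{i-1}$-measurable $B$, the variable $\Tr B(x'x'^*-\mathsf C)$ is a martingale sum over the blocks, with conditional variance at most $Cn^4\|B\|_\HS^2$. Here $B=\Pi_n\Sigma^{-1/2}\tilde B\Sigma^{-1/2}\Pi_n$, so $\|B\|_\HS\le n\|\tilde B\|_\HS$. This part contributes $O(n^3k^{-1/2})=O(k^{-1/4})$.

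For the last two forms, expand the remainder in singular vectors and use Cauchy--Schwarz. The first bound in \eqref{avg} shows that it contributes $O((\log k)^{-a})$. For the first form, write
\[
G=G_{i-1}(\ii k)+kGD'G^*,\qquad\|D'\|\le C .
\]
Apply the second bound in \eqref{avg} to the positive and negative parts of $Y$, with $pa>2$.
\end{proof}

\section{Establishing the local law}\label{s:law}

\begin{proof}[Proof of Theorem \ref{t:law}]
We may assume that $L$ is large. Call $k$ \emph{regular} if $e_k\le\frac12\Im m$.

\emph{Step 1. Adding one row.} Let $i=M'-k$, $G=\mathsf G_k$, $\hat G=G_i(w_{k-1})$, $y=y_{i+1}$ and $q=y^*\hat Gy$. Then
\begin{equation}\label{step}
\Delta:=\mathsf G_{k-1}-\mathsf G_k=c\hat GG-\frac{\hat Gyy^*\hat G}{1+q}.
\end{equation}
For regular $k$ we have $\|G\|_\HS^2+\|\Delta\|_\tr\le C/k$. At each step we shall use a bounded number of quadratic forms in $y$. By normality, each is of a type in Corollary \ref{c:conc}, for the resolvent $\hat G$, up to conjugation. For regular $k$, let $\eps_k$ be $1/k$ plus the sum of the corresponding errors $\eps$. Otherwise let $\eps_k=0$.

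Let $k$ be regular and let $A$ be bounded and $\cF_i$-measurable. Then
\begin{equation}\label{one}
\Tr A\Delta=\Big(c-\frac1{1+\Tr G}\Big)\Tr AG^2+O(\eps_k/k)=O\big(e_k|\Tr AG^2|+\eps_k/k\big).
\end{equation}
If $\eps_k$ is below a small constant, this follows from \eqref{step} by replacing each quadratic form by its trace. Otherwise it follows from $\|\Delta\|_\tr\le C/k$.

Next let $G^\circ$ be one of $G,G^*,G^T,\bar G$. In the same order, let
\[
(y^\circ,c^\circ,\Gamma_\circ)=(y,c,I),\quad(y,\bar c,I),\quad(\bar y,c,\Gamma),\quad(\bar y,\bar c,\Gamma).
\]
The last two choices are used only for $\beta=2$, in the original model. Put $\mathsf T_k(A,B)=\Tr GAG^\circ B$. For bounded $\cF_0$-measurable $A,B$ and regular $k$, we claim that
\begin{equation}\label{two}
\mathsf T_{k-1}(A,B)-\mathsf T_k(A,B)=cc^\circ\,\mathsf T_k(A,\Gamma_\circ^*)\,\mathsf T_k(\Gamma_\circ,B)+O\big((e_k+\eps_k)/k^2\big).
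\end{equation}
The two terms linear in $\Delta$ fit in the error, by \eqref{one} applied to matrices such as $kAG^\circ B$. Up to $O(k^{-3})$, the remaining term $\Tr\Delta A\Delta^\circ B$ equals
\[
\frac{(y^*\hat GA\hat G^\circ y^\circ)\,(y^{\circ*}\hat G^\circ B\hat Gy)}{(1+q)(1+q^\circ)},
\]
where $q^\circ$ is $q$ or $\bar q$ according as $c^\circ$ is $c$ or $\bar c$. The same two cases for $\eps_k$ now give \eqref{two}.

\emph{Step 2. A Riccati equation.} For $G^\circ\ne G^*$, let $\zeta_k=cc^\circ k\,\mathsf T_k(\Gamma_\circ,\Gamma_\circ^*)$. It is bounded at, and one step after, a regular time. By \eqref{two},
\[
\zeta_{k-1}=\zeta_k+(\zeta_k^2-\zeta_k)/k+O((e_k+\eps_k)/k).
\]
The variable $u_k=\zeta_k/(1-\zeta_k)$ is bounded at $k=M'$, by Lemma \ref{l:det}(2). While it remains bounded, it satisfies
\[
u_{k-1}=(1-1/k)u_k+O((e_k+\eps_k)/k).
\]
Suppose, for a small constant $\kappa$, that
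\begin{equation}\label{boot}
\text{all $j>k$ are regular}\qquad\text{and}\qquad\sum_{j>k}(e_j+\eps_j)/j\le\kappa .
\end{equation}
Summing the recursion for $u_j/j$ shows by induction that $u$ stays bounded down to $k$, and that
\begin{equation}\label{zeta}
|\zeta_k|\le Ck/N+Ck\sum_{j>k}(e_j+\eps_j)/j^2 .
\end{equation}

\emph{Step 3. Closing the bootstrap.} Take $G^\circ=G$. Under \eqref{boot}, the bound \eqref{zeta} gives $\sum_{j>k}|\zeta_j|/j\le C$. By \eqref{one} with $A=I$,
\[
e_{j-1}\le e_j(1+C|\zeta_j|/j)+C\eps_j/j .
\]
Hence $e_k\le Ce_{M'}+C\sum_{j>k}\eps_j/j$, and $e_{M'}\le C|M'-M|/N$. Therefore
\[
e_k+\sum_{j\ge k}\frac{e_j+\eps_j}j\le C\cE,\qquad\cE:=\frac{|M'-M|\log N}N+\sum_{j=L}^{M'}\frac{\eps_j\log j}j,
\]
where $\eps_L:=0$. If $\cE$ is below a small constant, \eqref{boot} thus propagates down to $k=L$. Corollary \ref{c:conc} gives $\cE=o_L(1)$, because $a'>2$. Together with \eqref{zeta}, this proves (1). In case (S) with $t=L$ we have $\|\cE\|_p\le C_pL^{-1/3}$, which proves (3).

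\emph{Step 4. Two resolvents.} Work on the event that $\cE$ is small. We show that
\begin{equation}\label{Tsmall}
k|\mathsf T_k(A,\Gamma_\circ^*)|\le C\big(\sqrt{k/N}+\cE\big)
\end{equation}
for every bounded $A$ if $G^\circ\ne G^*$, and for $A=\mathring A:=A_0-\alpha(A_0)$, with $A_0$ Hermitian, if $G^\circ=G^*$.

In the first case, \eqref{two} bounds the increments by $C(|\zeta_k|+e_k+\eps_k)/k^2$. The initial value is $O(1/N)$. Now sum, using \eqref{zeta}. In the second case, $\mathsf T_k(\mathring A,I)=\Im\Tr\mathring A\mathsf G_k/\Im w_k$. The numerator is $O(\cE)$ at $k=M'$ by the definition of $\alpha$, and by \eqref{one} it changes by $O(\cE)$.

Insert \eqref{Tsmall} in \eqref{two} and sum once more. This gives the same bound for $k\,\mathsf T_k(A,B)$. The two traces in (2) are linear combinations of such quantities at $k=L$ and their conjugates.
\end{proof}

\section{Delocalization of eigenvectors}\label{s:vec}

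Theorem \ref{t:law}(2) controls most eigenvectors in a window of length $L$. We need all eigenvectors in a bounded window.

\subsection{Propagation of positive observables}
Fix $t$ and $R$, and let $V=V_{t,R}$ and $i_0=M-t-\ell$. In this subsection, either (S) holds and the model is the original one, or the rows $i_0+1,\dots,M-t$ are Gaussian.

\begin{lm}\label{l:prop}
For every $\eps>0$ there is $C_\eps$ such that, for all large $\ell$ and all $\cF_{i_0}$-measurable $B\ge0$,
\[
\limsup_N\P\big(\Tr V^*BV>C_\eps\Im\Tr BG_{i_0}(w_\ell)\big)\le\eps .
\]
\end{lm}

\begin{proof}
Fix a large $L$, let $\ell\ge L$, and put $b_k=\Im\Tr B\mathsf G_k$ for $L\le k\le L+\ell$. Then $\Tr V^*BV\le C_{L,R}\,b_L$ and $b_{L+\ell}\le C\Im\Tr BG_{i_0}(w_\ell)$.

Use the notation of \eqref{step}, with $k$ regular. Let $\cO_k$ be the event $|q-\Tr\hat G|\le k^{-1/4}$. By Lemma \ref{l:gap}(2), which also holds for Gaussian rows, $\P(\cO_k^c|\cF_i)\le Ck^{-2}$. Since $\|GB^{1/2}\|_\HS^2\le Cb_k/k$, the conditional $L^2$ norm of $y^*\hat GB\hat Gy$ is at most $Cb_k/k$. On $\cO_k$ we have $(1+q)^{-1}=c+O(e_k+k^{-1/4})$. So \eqref{step} gives
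\[
\E[\one_{\cO_k}b_{k-1}|\cF_i]\le b_k-d_k+Cb_k\frac{e_k+k^{-1/4}}k,\qquad d_k:=\Im\big(c\Tr\Theta_{i+1}GBG\big).
\]
Here $\Theta=0$ for Gaussian rows, and we set $d_L=0$.

The term $d_k$ comes from the dependence between adjacent rows. It is only $O(b_k/k)$, which is not summable, but its mean one step earlier is smaller:
\begin{equation}\label{corr}
\big|\E[\one_{\cO_k}d_{k-1}|\cF_i]\big|\le Cb_k/k^2 .
\end{equation}
To see this, write $\Theta_{i+2}=FDF^*$ as in Lemma \ref{l:gap}(3). On $\cO_k$,
\[
\|F^*\Delta B^{1/2}\|_\HS\le Ck^{-1}\|GB^{1/2}\|_\HS+C|F^*\hat Gy|\,|B^{1/2}\hat G^*y| .
\]
The right side has conditional $L^2$ norm at most $Ck^{-1}\sqrt{b_k/k}$, and the same holds for $\|B^{1/2}\Delta F\|_\HS$. Replacing $\mathsf G_{k-1}$ by $G$ in $d_{k-1}$ therefore costs $O(b_k/k^2)$. After this replacement, $\|\E[\Theta_{i+2}|\cF_i]\|\le C\gamma^N$ and the bound on $\P(\cO_k^c|\cF_i)$ give \eqref{corr}.

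Thus $\tilde b_k=b_k-d_k$ lies in $[b_k/2,2b_k]$, and
\[
\tilde b_k\prod_{j=k+1}^{L+\ell}\frac{\one(j\text{ regular})\,\one_{\cO_j}}{1+C(e_j+j^{-1/4})/j}
\]
is a nonnegative supermartingale as $k$ decreases. By Theorem \ref{t:law}(1), the product at $k=L$ exceeds $1/2$ with probability at least $1-\eps/2$, if $L$ is large. Markov's inequality, conditionally on $\cF_{i_0}$, finishes the proof.
\end{proof}

\begin{cor}\label{c:up}
Let $P=\Im G_{i_0}(w_\ell)$. Let $A\ge0$ and a bounded real $\alpha$ be $\cF_{i_0}$-measurable. Suppose that
\[
\ell\Tr[(P(A-\alpha))^2]=o_\ell(1),\qquad\Im\Tr AG_{i_0}(w_{r\ell})\le C+o_\ell(1)\quad\text{for each integer }r\ge1 .
\]
Then $\|V^*AV-\alpha\|=o_\ell(1)$. Likewise, if $B$ is bounded and $\cF_{i_0}$-measurable and $\ell\Tr PB\bar PB^*=o_\ell(1)$, then $\|V^*B\bar V\|=o_\ell(1)$.
\end{cor}

\begin{proof}
Let $\Pi=\one(|H_{i_0}|\le r\ell)$. Apply Lemma \ref{l:prop} to
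\[
B_1=(1-\Pi)(A+1)(1-\Pi),\qquad B_2=(\Pi(A-\alpha)\Pi)^2 .
\]
Comparing Poisson kernels gives
\[
\Tr B_1P\le\frac Cr\Im\Tr(A+1)G_{i_0}(w_{r\ell}),\qquad\Tr B_2P\le C_r\,\ell\Tr[(P(A-\alpha))^2].
\]
So $\|(A+1)^{1/2}(1-\Pi)V\|$ and $\|\Pi(A-\alpha)\Pi V\|$ tend to zero in probability as $N$, $\ell$ and $r$ tend to infinity in this order. The first claim follows. For the second, use $1-\Pi$ and $\Pi B\bar\Pi B^*\Pi$.
\end{proof}

\subsection{Proof of Theorem \ref{t:que}}
In case (S), add a constant to make $A\ge0$, and combine Corollary \ref{c:up} with Theorem \ref{t:law}.

In case (L), we pass through the eigenvectors of $S=S_{M-t}$, which do not depend on $E$. We give the proof for $A$. For $B$ it is the same, with the right-hand factors conjugated and no centering. Let $\mathring A=A-\alpha(A)$ and $Q=\one(\delta\le\Sigma\le1/\delta)$. By Szeg\H o's theorem, since $g\in L^1$ and $g>0$ a.e.,
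\[
\eta_\delta:=\limsup_NN^{-1}\Tr(1+\Sigma)(1-Q)\to0\qquad(\delta\to0).
\]
Let $U_L$ have as columns the eigenvectors of $S-NE$ with eigenvalues in $[-L,L]$. Integration over $E$ gives $\E\Tr U_L^*YU_L\le CLN^{-1}\Tr Y$ for deterministic $Y\ge0$.

\emph{Step 1. A large window.} Write $U=U_L$, $(S-NE)U=U\Lambda$, $G=G_{M-t}(w_L)$ and $\cG=\cG_{M-t}(NE,w_L)$. Then $U=\cG(U\Lambda-w_L\Sigma U)$. Hence $\Sigma^{1/2}U=LGZ+Z'$, where
\[
Z=L^{-1}\Sigma^{-1/2}Q(U\Lambda-w_L\Sigma U),\qquad Z'=\Sigma^{1/2}\cG(1-Q)U\Lambda-w_LG\Sigma^{1/2}(1-Q)U .
\]
We have $\|Z\|^2\le C/\delta$. From $\cG^*\Sigma\cG=\Im\cG/\Im w_L$ and \eqref{avg} we get $\limsup_N\E\|Z'\|_\HS^2\le CL\eta_\delta$. Both the rank of $U$ and $\|\Sigma^{1/2}U\|_\HS^2$ have mean $O(L)$. By Theorem \ref{t:law}(2), $L^3\|G^*\mathring AG\|_\HS^2=o_L(1)$. Cauchy--Schwarz, followed by $\delta\to0$, yields
\begin{equation}\label{window}
L^{-1}\|U_L^*\Sigma^{1/2}\mathring A\Sigma^{1/2}U_L\|_\tr=o_L(1).
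\end{equation}

\emph{Step 2. Bounded windows.} Fix $R'$. Apply \eqref{window} with $E$ uniform on a compact neighborhood of $J$ in the bulk. Inside $[-L,L]$, take about $L/(3R')$ disjoint windows of radius $R'$. The trace norms of the corresponding diagonal blocks sum to at most the trace norm of the whole matrix. Moving from one window to another shifts $E$ by $O(L/N)$, which changes $\alpha(A)$ by $o(1)$. Average over the windows and let $L\to\infty$. Since the original law of $E$ has bounded density, we obtain
\begin{equation}\label{micro}
\|U_{R'}^*\Sigma^{1/2}\mathring A\Sigma^{1/2}U_{R'}\|\to0\quad\text{in probability.}
\end{equation}

\emph{Step 3. Return to $V$.} Put $\tilde V=\Sigma^{-1/2}V$. By \eqref{avg},
\begin{equation}\label{Vavg}
\E\Tr\tilde V^*Y\tilde V\le C_RN^{-1}\E\Tr Y\qquad\text{for $Y\ge0$ depending on $\omega$ only.}
\end{equation}
So $\|\tilde V\|$ is tight, and $\limsup_N\E\|(1-Q)V\|^2\le C_R\eta_\delta$. The eigenvalue equation reads $(S-NE)\tilde V=\Sigma^{1/2}V\Lambda'$ with $\|\Lambda'\|\le R$. Therefore
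\[
\E\|(1-U_{R'}U_{R'}^*)\tilde V\|^2\le R^2\,\E\big\|\one(|S-NE|>R')(S-NE)^{-1}\Sigma^{1/2}\big\|_\HS^2\le CR^2/R' .
\]
Let $\alpha'=\alpha(QAQ)/\alpha(Q)$ and $A'=QAQ-\alpha'Q$. By linearity, \eqref{micro} holds with $A'$ in place of $\mathring A$. The matrix $\Sigma^{1/2}A'\Sigma^{1/2}$ is bounded, so letting $R'\to\infty$ gives $\|V^*A'V\|\to0$. Finally, $\|G_0(w_M)\|\le C/N$ implies $\alpha'=\alpha(A)+O(\eta_\delta)+o(1)$. Now let $\delta\to0$. \qed

\begin{cor}[Delocalization]\label{c:deloc}
For every bounded deterministic sequence $W$, the largest entry of $W^*V$ tends to zero in probability.
\end{cor}

\begin{proof}
Theorem \ref{t:que} holds for every bounded sequence, hence uniformly. Apply it to $W\operatorname{diag}(\sigma_a)W^*$ with independent random signs $\sigma_a$. For each column $v$ of $V$, this gives $\sum_a\sigma_ar_a\to0$, where
\[
r_a=|(W^*v)_a|^2-\alpha(W_aW_a^*)=|(W^*v)_a|^2+O(1/N)
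\]
and $W_a$ is the $a$th column of $W$. Given $(r_a)$, we have $|\sum\sigma_ar_a|\ge\max|r_a|$ with probability at least $1/2$.
\end{proof}

\section{The comparison to the Gaussian}\label{s:gauss}

\begin{lm}\label{l:clt}
Fix $t\ge1$ and $R$. Given $\cF_{M-t}$, the vector $V^*y_{M-t+1}$ is asymptotically standard Gaussian, real if $\beta=1$ and complex if $\beta=2$.
\end{lm}

\begin{proof}
In case (S), write $y_{M-t+1}=W\xi$ and use Lemma \ref{l:gap}(1) and Corollary \ref{c:deloc}. The conditional mean tends to zero. The covariance is $I+o(1)$ and the pseudo-covariance is $V^*\Gamma\bar V+o(1)$. Cumulants of order $p\ge3$ are at most $C_p\sum_{a,v}|(W^*v)_a|^p$, which tends to zero.

In case (L), use Lemma \ref{l:block} and \eqref{Vavg}. Up to an error of order $(\log n)^{-a}$ in probability, the vector equals the martingale sum $\tilde V^*\Pi_nx'$. Up to errors of the same order, the predictable covariance and pseudo-covariance of this sum are $I$ and $V^*\Gamma\bar V$. For fixed $n$, its increments tend to zero uniformly, by Corollary \ref{c:deloc} with $W=\Sigma^{-1/2}\Pi_n$. Let $n\to\infty$ slowly and apply the martingale central limit theorem \cite[Corollary 3.1]{HH}.

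In both cases, if $\beta=2$ then $V^*\Gamma\bar V\to0$ by Theorem \ref{t:que}.
\end{proof}

By Theorem \ref{t:law}(1), each $s_{M-t}$ is tight among Nevanlinna functions, for locally uniform convergence. The representing measure of any limit $s$ is the vague limit of the counting measures, so it is a configuration $\sum_j\delta_{\nu_j}$. Since $s(w_L)\to m$ in probability as $L\to\infty$, the limit has no linear term and the configuration is nonempty. In limits, $c$ and $m$ denote their limiting values.

\begin{lm}\label{l:swap}
Suppose that $(E,s_{M-K})$ converges in law along a subsequence. Then $(E,s_M)$ converges along it, to the same limit in the original and the $K$-hybrid model.
\end{lm}

\begin{proof}
We argue one row at a time, in either model. Let $i=M-t$, $y=y_{i+1}$ and $q_i(w)=y^*G_i(w)y$. By \eqref{rank},
\[
s_{i+1}=s_i-q_i'/(1+q_i).
\]
For an integer $R\ge2|w|$, the matrix $G^{\rm far}=G_i(w)\one(|H_i|>R)$ equals $G_i(w_R)+R\,G_i(w_R)DG_i(w_R)^*$ with $\|D\|\le C$. Corollary \ref{c:conc} and Theorem \ref{t:law} give $y^*G^{\rm far}y-\Tr G^{\rm far}=o_R(1)$. The remaining eigenvalues are covered by Lemma \ref{l:clt}, which is trivial for a Gaussian row.

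Hence, if $(E,s_i)\to(E,s)$ in law, then $(E,s_i,q_i)\to(E,s,q)$ in law, where
\[
q(w)=s(w)+\sum_j\frac{|Z_j|^2-1}{\nu_j-w}
\]
and the $Z_j$ are independent standard Gaussians. The function $q$ is a nonconstant Nevanlinna function, so $1+q$ has no zeros off $\R$. Thus $(E,s_{i+1})$ converges, and its limit law depends only on that of $(E,s)$.
\end{proof}

\section{Derivation of the loop equations}\label{s:loop}

We use the following result.

\begin{thm}[{Bourgade--Huang \cite[Theorem 1.5]{BH}, for $\beta=1,2$}]\label{t:BH}
Let $s$ be a random Nevanlinna function whose representing measure is a locally finite sum of unit point masses, and put $s(\bar w)=\overline{s(w)}$. Suppose that $s(w)$ has all moments. Suppose also that, for all $n\ge0$ and nonreal $w,z_1,\dots,z_n$, the function $F=\prod_js(z_j)$ satisfies
\begin{equation}\label{loop}
\E\Big[\Big(s(w)^2+1+\frac{2-\beta}\beta s'(w)\Big)F\Big]+\frac2\beta\sum_j\E\Big[\partial_jF\;\partial_{z_j}\frac{s(w)-s(z_j)}{w-z_j}\Big]=0,
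\end{equation}
where $\partial_j$ is the derivative in the argument $s(z_j)$. Then the poles of $s$ form the $\Sine_\beta$ process with intensity $1/\pi$.
\end{thm}

\subsection{The weight of the Gaussian rows}
Consider the hybrid model with $K=\ell^2+\ell$. Let $A=\ell^{-2}\sum_jy_jy_j^*$, summed over the first $\ell^2$ Gaussian rows.

We need negative moments of Gaussian forms. If $0\le P\le C/L$ and $\Tr P\ge1/C$, then $\E e^{-uy^*Py}\le(1+Cu/L)^{-L/C'}$ for $u>0$. Therefore, for every $p$ and all large $L$,
\begin{equation}\label{neg}
\E(y^*Py)^{-p}\le C_p .
\end{equation}

\begin{lm}\label{l:old}
For each nonreal $w$, we have $\Tr AG_M(w)=|c|^2(|m|^2+s_M(w))+o_\ell(1)$.
\end{lm}

\begin{proof}
Let $G=G_{M-t}(w_L)$ with $t\le\ell$. Superscripts denote the removal of rows that occur in $A$. Each removal changes $G$ by $O(1/L)$ in trace norm. Let $G'$ be one of these resolvents and $y$ a removed row. On the event $|\Tr G'-m|\le\eps\le\frac12\Im m$, the bound \eqref{neg} gives
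\begin{equation}\label{den}
(1+y^*G'y)^{-1}=c+O(\eps+L^{-1/2})\quad\text{in conditional $L^8$.}
\end{equation}
Since $y_j^*Gy_j=1-(1+y_j^*G^{(j)}y_j)^{-1}$, it follows that, uniformly in $\ell$,
\begin{equation}\label{AG}
\Tr AG_{M-t}(w_L)=1-c+o_L(1).
\end{equation}

Now take $t=L=\ell$ and $P=\Im G$. Choose $\eps\to0$ slowly with $\ell$, so that the event
\[
\cO=\{|\Tr G-m|+\ell|\Tr G^2|\le\eps\}
\]
has probability tending to one. It is contained in the analogous event $\cO'$ for $G'=G^{(ij)}$, with $\eps+C/\ell$ in place of $\eps$. On $\cO'$, all errors $o(1)$ below are uniform as $\ell\to\infty$.

We have $\Im m=|\Im c|/|c|^2$, so $\ell\Tr G'G'^*=|c|^{-2}+o(1)$. Hence, for bounded $z\in\C$,
\[
\ell\Tr(\Im zG')^2=|z|^2/(2|c|^2)+o(1),
\]
and likewise for $G$. For $i\ne j$, \eqref{rank} gives
\[
Gy_j=\frac{G^{(j)}y_j}{1+y_j^*G^{(j)}y_j},\qquad y_i^*Gy_j=\frac{y_i^*G'y_j}{(1+y_j^*G^{(j)}y_j)(1+y_i^*G'y_i)} .
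\]
Also $P^2=\frac12G^*G-\frac12\Re G^2$. By \eqref{den}, in conditional $L^2$ on $\cO'$,
\[
\ell\,y_j^*P^2y_j=\tfrac12+o(1),\qquad\sqrt\ell\,y_i^*Py_j=\sqrt\ell\,y_i^*\Im(c^2G')y_j+o(1),\qquad y_j^*Py_j=O(1).
\]
The second quantity has conditional mean square $|c|^2/2+o(1)$. Expand
\[
\Tr[(P(A-|c|^2))^2]=\ell^{-4}\sum_{i,j}|y_i^*Py_j|^2-2|c|^2\ell^{-2}\sum_jy_j^*P^2y_j+|c|^4\Tr P^2 .
\]
Multiply by $\ell\one_\cO$ and take expectations. The terms $i=j$ contribute $O(1/\ell)$. The rest is at most $\E[\frac12|c|^2-|c|^2+\frac12|c|^2]+o(1)=o(1)$. With \eqref{AG}, Corollary \ref{c:up} now gives
\[
\|V^*AV-|c|^2\|=o_\ell(1),\qquad V=V_{0,R}.
\]

Put $D(w)=\Tr(A-|c|^2)G_M(w)$, and fix $w$ and $L$. The eigenvalues in $[-R,R]$ contribute $o_\ell(1)$ to $D(w)-D(w_L)$. For large $R$, the others contribute at most $C_{w,L}R^{-1}\Im\Tr(A+1)G_M(w_R)$. So $D(w)-D(w_L)=o_\ell(1)$. By \eqref{AG}, $D(w_L)=1-c-|c|^2m+o_L(1)$. Finally, $1-c-|c|^2m=|1-c|^2=|c|^2|m|^2$.
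\end{proof}

\subsection{Proof of Theorem \ref{t:white}}
Pass to a subsequence along which $(E,s_{M-K})$ converges in law for every $K$. By Lemma \ref{l:swap}, $(E,s_M)$ has the same limit $(E,s)$ in the original model and in all hybrid models.

\emph{Step 1. Integration by parts.} Let $y$ be a row that occurs in $A$. Write $G=G_M$ and $p(w)=y^*G(w)y$. Let $F$ be a smooth function of $E$ and of $s_M(z_1),\dots,s_M(z_n)$. We take the set $\{z_j\}$ closed under conjugation, so that the $\partial_j$ are Wirtinger derivatives.

If $\beta=2$, then $\E\bar y_a\Phi=\E\partial_{y_a}\Phi$ and $\partial_{y_a}G=-Ge_ay^*G$, where $e_a$ is a coordinate vector. If $\beta=1$, then $\partial_{y_a}G=-G(e_ay^T+ye_a^T)G$. Taking $\Phi=(G(w)y)_aF$ and summing over $a$, we get
\begin{equation}\label{stein}
\E\Big[\Big(p-s_M+s_Mp+\frac{2-\beta}\beta p'\Big)(w)\,F\Big]+\frac2\beta\sum_j\E\Big[\partial_jF\;\partial_{z_j}\frac{p(w)-p(z_j)}{w-z_j}\Big]=0 .
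\end{equation}
This identity is affine in $p$. Averaging over the $\ell^2$ rows replaces $p$ by $\Tr AG$.

\emph{Step 2. Passing to the limit.} Let $F$ have compact support, with $s_M(w)$ among its arguments. Include in $F$ a smooth cutoff factor in $s_M(w_L)$, equal to one near $m$ and supported where $\Im s_M(w_L)\ge\frac12\Im m$. On the support of $F$, the variable $p(w)$ is bounded in $L^2$, uniformly in $N$ and $\ell$. Indeed, $p=1-(1+q)^{-1}$, where $q(w)=y^*G^{(y)}(w)y$ and $G^{(y)}$ omits the row $y$. We have $|\Im q(w)|\ge\Im q(w_L)/C_{w,L}$, so \eqref{neg} applies. The derivative terms in \eqref{stein} are bounded by $C|p(w)|$.

We may therefore insert Lemma \ref{l:old}, which extends to derivatives by normal families, and let $N\to\infty$ and then $\ell\to\infty$. For $p=|c|^2(|m|^2+s)$ and $c=1/(1+m)$,
\[
p-s+sp=|c|^2(s-m)(s-\bar m).
\]
The factor $|c|^2$ depends only on $E$ and can be absorbed in $F$. Next let $L\to\infty$. The cutoff tends to one in probability. Its derivative is multiplied by $\sum_j(\nu_j-w)^{-1}(\nu_j-w_L)^{-2}$, or the same sum with $\bar w_L$, which tends to zero on the support. We conclude that
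\[
\hat s(w)=\frac{s(w/\Im m)-\Re m}{\Im m}
\]
satisfies \eqref{loop} for all smooth compactly supported $F$ having $\hat s(w)$ among their arguments.

\emph{Step 3. Moments.} We obtain moments from the equation itself, as in \cite{BMP}. Write $u=\hat s(w)$ and $\psi=(1+\eps|u|^2)^{-n-3}$. The derivative and the divided differences in \eqref{loop} are bounded by $C_w|u|$. By dominated convergence we may take $F=\bar u^2|u|^{2n}\psi$. This gives
\[
\E|u|^{2n+4}\psi\le C\,\E(1+|u|)^{2n+3}\psi ,
\]
with $C$ independent of $\eps$. Letting $\eps\to0$ shows that $u$ has all moments. So \eqref{loop} extends to polynomial $F$.

By Theorem \ref{t:BH}, the points $(\Im m)\nu_j$ form the $\Sine_\beta$ process with intensity $1/\pi$. The limit does not depend on the subsequence. \qed

\appendix
\section{On the limiting objects}\label{a:lim}

Under (S) or (L) we have $\cL^nf\to0$ in $L^2$, so $f$ and $\bar f$ are orthogonal to $L^2(\bigcap\cB_n)$. On the orthogonal complement of this space, composition with $T$ is a unilateral shift. Thus $f$ and $\bar f$ correspond to vector-valued Hardy functions $\Phi$ and $\tilde\Phi$, with
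\[
g=\|\Phi\|^2,\qquad g(-\theta)=\|\tilde\Phi(\theta)\|^2,\qquad h=\langle\Phi,\tilde\Phi\rangle .
\]
Hence $g>0$ a.e., and $|h(\theta)|^2\le g(\theta)g(-\theta)$.

We use the following form of Szeg\H o's theorem \cite[Chapters 6 and 8]{GS}. Suppose that a norm-bounded sequence of matrices is built from Toeplitz matrices with $L^1$ symbols. The allowed operations are sums, products, adjoints, continuous functions of Hermitian matrices, and inverses of matrices whose symbol is a.e.\ nonzero. Then its normalized trace converges to the integral of the corresponding symbol.

\begin{proof}[Proof of Lemma \ref{l:det}]
The number $c_\infty=-E\mathsf m(E)/\phi$ has negative imaginary part, and the equation for $\mathsf m$ gives
\[
\frac1{c_\infty}-1=\int\frac g{\phi c_\infty g-E},\qquad\pi\rho(E)=\Im\int\frac1{\phi c_\infty g-E}.
\]
We have $G_0(-Mc)=N^{-1}\Sigma(\frac MNc\Sigma-E)^{-1}$. So $1/c-1-s_0(-Mc)$ converges to the corresponding limiting function, locally uniformly in $\Im c<0$ and uniformly in $E\in J$. This limit is not identically zero, since it blows up as $c\to-\ii0$. Hurwitz's theorem provides a root near $c_\infty$, which we choose measurably. Part (1) follows from Szeg\H o's theorem and the formula for $\rho$.

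For (2), let $Z=\sqrt\phi\,c_\infty g/(\phi c_\infty g-E)$. Then $\Im Z>0$ a.e. The identity $|c|^2M\Tr GG^*=1$ gives $\int|Z|^2=1$. With $r=|h(\theta)|^2/(g(\theta)g(-\theta))\in[0,1]$, the three quantities converge to
\[
\int Z^2,\qquad\int r\,Z(\theta)Z(-\theta),\qquad\int r\,Z(\theta)\overline{Z(-\theta)} .
\]
If one of these equals $1$, there is equality in Cauchy--Schwarz. For the first two this forces $\bar Z=Z$ or $\overline{Z(\theta)}=Z(-\theta)$, contradicting $\Im Z>0$. For the third it forces $r=1$ and $Z$ even. Then $g$ is even and $|h|=g$, which \eqref{beta} excludes. Uniformity follows from continuity in $E$.
\end{proof}

\section{Verification of the examples}\label{a:ex}

Put $\tau(l)=l^{-1}\sum_{j\le l}\|\cL^jf\|_2^2$. Let $\tau'(l,t)$ be the maximum of
\[
\big\|\cL^{t+j}(\varphi\cdot\psi\circ T^j)-\E(\varphi\cdot\psi\circ T^j)\big\|_1
\]
over $0\le j<l$ and $\varphi,\psi\in\{\Re f,\Im f\}$. For $l\le t\le n$, we claim that
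\begin{equation}\label{theta}
\vartheta(n)\le C\big(\tau(l)^{1/2}+(t/n)^{1/2}+l\,\tau'(l,t)\big).
\end{equation}
Cut $\mathbf f_n$ into blocks of $l$ time steps. Discard an incomplete block and the blocks within $t$ steps of time $n$. From each remaining block, subtract its conditional mean given the $\sigma$-algebra $\cB_j$ just after it. This changes $\mathbf f_n$ by at most $n\tau(l)+Ct$ in mean square. Given $\cB_n$, the second moment of the new vector is block diagonal. Each block deviates from its mean by $O(l^2\tau'(l,t)+l\tau(l))$ in expected trace norm. This proves \eqref{theta}.

If $T$ is exact, let $n$, $t$ and $l$ tend to infinity in this order to get $\vartheta(n)\to0$.

For Pomeau--Manneville maps and $f$ of bounded variation, $\|\cL^tf\|_1$ and $\sup_l\tau'(l,t)$ are $O(t^{-\kappa})$ for some $\kappa\in(0,1]$, by \cite[Section 1.4]{DGM}. Taking $t\approx\sqrt n$ and $l\approx n^{\kappa/4}$ in \eqref{theta} shows that $\vartheta$ decays polynomially.

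For the doubling map, let $f_l$ be the conditional mean of $f$ given the first $l$ binary digits. The functions $f_l\circ T^j$ with $j\le n-l$ are jointly independent of $\cB_n$. Hence $\vartheta(n)\le C(\|f-f_l\|_2+\sqrt{l/n})$. Take $l\approx\sqrt n$, and bound $\|f-f_l\|_2$ by a constant times the $L^2$ modulus of continuity at $2^{-l}$.

\end{document}
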